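# Fluctuation and Entropy Bounds on the Range of Antiferromagnetic Order in Hubbard Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum gas microscopy has resolved antiferromagnetic correlations over three sites in Hubbard chains. How far these correlations extend in a colder gas has so far been inferred from numerics and field theory. Here we prove that the spin correlation length of the half-filled chain obeys $\xi\ge 2/(\pi^2w)-1$ at every repulsion and temperature, where $w$ is the sum of the atom number and magnetization variances per site. The constant is optimal, and $w$ can be read off spin and charge resolved images. We deduce that $\xi$ grows at least as $1/(s\ln^2 s)$ when the entropy per particle $s$ is lowered, uniformly in the interaction strength. This is optimal up to the logarithm.

---

Ultracold fermions give direct access to the magnetism of the Hubbard model. Boll *et al.* imaged spin and charge in lithium chains and found antiferromagnetic correlations over up to three sites, with a decay length of $1.3(4)$ sites at an inferred entropy $s=0.51(5)$ [1]. Later experiments uncovered hidden correlations in doped chains [2], and reached longer ranges and lower temperatures in two and three dimensions [3–5]. For chains, the link between entropy and range rests on numerical calculations, the Bethe ansatz and conformal field theory [6–8].

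Much less has been proven. Koma and Tasaki bounded the thermal correlation length from above [9]. Theorems of Lieb–Schultz–Mattis type concern the ground state and leave open whether the slow correlations are magnetic or reflect dimerization [10]. Power-law bounds are known for the ground states of Heisenberg and XXZ chains [11]. Néel order was recently proven for the strongly coupled Hubbard model in dimensions two and higher [12]. We know of no proof that cooling an interacting Hubbard chain makes its spin correlation length diverge.

Here we give such a proof, with a rate, for all repulsive interactions at once. We first bound the correlation length by number fluctuations, then by the temperature, and finally by the entropy. The work is analytical and does not use the Bethe ansatz. Full proofs are in the Supporting Material.

We consider the homogeneous chain at half filling,

$$
H=-t\sum_{x,\alpha}\big(c^\dagger_{x\alpha}c_{x+1,\alpha}+\mathrm{h.c.}\big)+U\sum_x\big(n_{x\uparrow}-\tfrac12\big)\big(n_{x\downarrow}-\tfrac12\big),
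\tag{1}
$$

with $t>0$, $U\ge0$ and $\alpha=\uparrow,\downarrow$. The state is the infinite-length limit of the grand-canonical state of open chains at temperature $T=1/\beta>0$, with $k_B=1$. As in Ref. [1], the spin correlator is $C(d)=4\langle S^z_0S^z_d\rangle$. Its decay length $\xi$ is defined by $e^{-1/\xi}=\limsup_{d\to\infty}|C(d)|^{1/d}$. For a segment of $\ell$ sites with atom number $N=N_\uparrow+N_\downarrow$ and magnetization $M=N_\uparrow-N_\downarrow$, we set

$$
w=\lim_{\ell\to\infty}\frac{\operatorname{Var}N+\operatorname{Var}M}{\ell}.
\tag{2}
$$

Our first result is that, **for all $U\ge0$ and $T>0$,**

$$
e^{-1/\xi}\ \ge\ 1-\frac{\pi^2}{2}\,w,
\qquad\text{and hence}\qquad
\xi\ \ge\ \frac{2}{\pi^2w}-1 .
\tag{3}
$$

Moreover, $(-1)^dC(d)\ge0$ at all distances, and $|C(d)|\ge A\,e^{-d/\xi}$ at all odd distances for some $A=A(U/t,T/t)>0$. Equation (3) contains neither $U$ nor $T$, so using it requires no thermometry. For example, $w=0.02$ guarantees $\xi>9$ sites.

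The proof has two steps. The hopping histories of successive bonds form a reversible Markov chain in space, and small number fluctuations force its transition operator to have an eigenvalue close to $-1$. A Lee–Yang property then shows that no correlation of the occupations decays more slowly than $C(d)$.

The constant in Eq. (3) is optimal. At $U=0$, let $f_k$ be the Fermi function of the band $-2t\cos k$. Then $C(d)=-2\,|\int\frac{dk}{2\pi}f_ke^{ikd}|^2$ for $d\ne0$, and the poles of $f_k$ give $1/\xi=2\operatorname{arsinh}(\pi T/2t)$. At low temperature $w=4\int\frac{dk}{2\pi}f_k(1-f_k)\simeq2T/\pi t$ and $s\simeq\pi T/3t$. Thus

$$
\xi w\to2/\pi^2,\qquad \xi s\to1/3\qquad(T\to0).
\tag{4}
$$

For $U>0$, field theory predicts $\xi\simeq v/\pi T$, $w\simeq2T/\pi v$ and $s\simeq\pi T/3v$, with $v$ the spin velocity [8]. Equation (3) is therefore expected to become an equality at every interaction strength. We do not use this prediction.

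Next we turn to the temperature dependence. The relevant scale is $J=4t^2/(U+8t)$, which approaches the superexchange coupling at large $U$. **For all $U\ge0$ and $T\le J/2$,**

$$
\frac{J/T}{326\,\lceil\log_2(J/T)\rceil^2}-1\ \le\ \xi\ \le\ 48\,\frac JT+8 .
\tag{5}
$$

The upper bound adapts the method of Ref. [9]. The lower bound follows from Eq. (3) and a new estimate on $w$.

Finally, experiments control the entropy more directly than the temperature. We prove that **there are constants $c,s_0>0$, independent of $U$ and $t$, such that**

$$
\xi\ \ge\ \frac{c}{s\,\ln^2 s}\qquad\text{whenever } s\le s_0 .
\tag{6}
$$

Any prescribed correlation length is thus reached below an entropy that does not depend on the interaction. By Eq. (4), the power of $s$ cannot be improved.

These statements have limits. They concern homogeneous half-filled chains, and we do not estimate the amplitude $A$. Equation (3) is informative only for $w<2/\pi^2$, so it addresses colder chains than those of Ref. [1]. The constants in Eqs. (5) and (6) are far from optimal, and we have not been able to remove the logarithms.

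In conclusion, low entropy is sufficient for antiferromagnetic correlations of arbitrarily long range in Hubbard chains, at a rate that we have determined up to a logarithm. The underlying inequality is sharp and relates two quantities that a spin and charge resolved microscope measures. It can serve as a parameter-free test of equilibrium at low temperature. Extending it to the hidden correlations of doped chains [2] remains open.

---

# Supporting Material

## I. Transfer operator

We use a continuous-time form of the quantum transfer matrix [13]. Its symmetry expresses the reflection positivity of the half-filled model [14].

### A. Hopping histories

A Jordan–Wigner transformation of each species maps the open chain to hard-core bosons $b_{x\alpha}$, with the same occupations and the same form of $H$. Expanding $\operatorname{Tr}e^{-\beta H}$ in $t$ gives positive weights to occupation paths $n_{x\alpha}(\tau)$ on the time circle $[0,\beta)$. We write $\mathbb E$ for the average over paths.

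The *history* $\gamma_x$ of the bond between sites $x-1$ and $x$ is the list of hops across it, each with a time, a species and a direction. Histories with $j$ hops carry the measure $d\gamma=t^jd\tau_1\cdots d\tau_j$ on ordered times. The total mass is at most $e^{4\beta t}$, and the empty history $\emptyset$ is an atom of mass one.

Let $h_\alpha(\gamma,\tau)$ be the net number of atoms of species $\alpha$ moved to the right up to time $\tau$. On an open chain $h_\alpha(\gamma,\beta)=0$, and we keep only such histories. A site between histories $\gamma$ and $\gamma'$ has occupations $n_\alpha(\tau)=n_\alpha(0)+h_\alpha(\gamma,\tau)-h_\alpha(\gamma',\tau)$ and weight

$$
K(\gamma,\gamma')=\sum_{n_\uparrow(0),\,n_\downarrow(0)}\mathbf 1\big[n_\alpha(\tau)\in\{0,1\}\ \forall\alpha,\tau\big]\;e^{-U\int_0^\beta(n_\uparrow-\frac12)(n_\downarrow-\frac12)d\tau}.
$$

The partition function of $L$ sites is $K^L(\emptyset,\emptyset)$. The substitution $n\to1-n$ exchanges $\gamma$ and $\gamma'$, so $K$ is symmetric. It is also bounded, and hence defines a compact self-adjoint operator on $L^2(d\gamma)$.

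The kernel is irreducible. A nonempty $\gamma$ contains two consecutive hops of one species in opposite directions. Let the site start without this species if the first of the two hops enters it, and with it otherwise. Keep this pair off the next bond, and pass every other hop through the site with a slight time shift. This gives a set of $\gamma'$ of positive measure with two fewer hops and $K(\gamma,\gamma')>0$. By induction, $\gamma$ is connected to $\emptyset$.

Since also $K(\emptyset,\emptyset)>0$, the Perron–Frobenius theorem applies. The top eigenvalue $\Lambda$ is simple and strictly dominant in modulus. Its normalized eigenfunction $\Omega$ is positive and bounded.

In the infinite chain, $(\gamma_x)$ is therefore a stationary reversible Markov chain with

$$
\nu(d\gamma)=\Omega(\gamma)^2d\gamma,\qquad P(\gamma,d\gamma')=\frac{K(\gamma,\gamma')\,\Omega(\gamma')}{\Lambda\,\Omega(\gamma)}\,d\gamma' .
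$$

Given the histories, the paths of different sites are independent. An open chain is this process conditioned on empty end bonds.

Let $\lambda<1$ be the norm of $P$ on the mean-zero functions in $L^2(\nu)$. We have $\lambda>0$, since otherwise $K=\Lambda\,\Omega\otimes\Omega$ would be positive, whereas $K(\emptyset,\gamma)=0$ if $|h_\alpha|$ reaches $2$.

### B. Two-point functions

The occupation process is invariant under time translations, exchange of the species, and $n\to1-n$. By the symmetry of $K$, it is also invariant under the reflection $(x,n)\to(-1-x,1-n)$, which sends $\gamma_x$ to $\gamma_{-x}$.

Put $\eta_{x\alpha}=2n_{x\alpha}-1$. Let $F_x$ be a real function of the path of site $x$ that changes sign under $n\to1-n$, such as $\eta_{x\alpha}(\tau)$ or $S^z_x$. The function $f(\gamma)=\mathbb E[F_x\mid\gamma_x=\gamma]$ has mean zero, and reflection gives $\mathbb E[F_x\mid\gamma_{x+1}=\gamma]=-f(\gamma)$. For two such observables and $d\ge1$, the Markov property yields

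$$
\mathbb E\,F_0F'_d=-\langle f,P^{d-1}f'\rangle .
\tag{S1}
$$

In particular $e^{-1/\xi}\le\lambda$. Summing over distances gives

$$
\sum_{d\in\mathbb Z}\mathbb E\,F_0F_d=\mathbb EF_0^2-2\langle f,(1-P)^{-1}f\rangle .
\tag{S2}
$$

We abbreviate $\eta_x=\eta_{x\uparrow}$. For $F_x=\eta_x(0)$ the sum (S2) equals $w$, because $2N_\uparrow=N+M$ and $\operatorname{Cov}(N,M)=0$.

## II. Fluctuation bound on the spectrum

We combine the martingale decomposition for reversible chains [15] with a twist in the spirit of Ref. [10]. Take $F_x=\eta_x(0)$ and define

$$
g=(1-P)^{-1}f,\qquad \Delta=F_0+g(\gamma_1)-g(\gamma_0).
$$

By Sec. I B,

$$
\mathbb E\,F_0\,[g(\gamma_1)-g(\gamma_0)]=-2\langle f,g\rangle,\qquad
\mathbb E\,[g(\gamma_1)-g(\gamma_0)]^2=2\langle g,(1-P)g\rangle=2\langle f,g\rangle .
$$

Hence $\mathbb E\Delta^2=1-2\langle f,g\rangle=w$.

The function $\Phi=e^{i\pi g}$ has unit norm. Since $F_0=\pm1$, we have $e^{-i\pi F_0}=-1$. Therefore

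$$
-\lambda\le\langle\Phi,P\Phi\rangle=\mathbb E\,e^{i\pi(\Delta-F_0)}=-\mathbb E\cos\pi\Delta ,
$$

where we used that $\langle\Phi,P\Phi\rangle$ is real. With $\cos z\ge1-z^2/2$ we obtain

$$
\lambda\ge1-\pi^2w/2 .
\tag{S3}
$$

## III. Identification of the correlation length

We now show that $\lambda=e^{-1/\xi}$. Introduce the staggered variables

$$
\mu_{x\uparrow}(\tau)=(-1)^x\eta_{x\uparrow}(\tau),\qquad \mu_{x\downarrow}(\tau)=-(-1)^x\eta_{x\downarrow}(\tau).
$$

We label them by points $a=(x,\alpha,\tau)$ with $\tau/\beta$ rational, and write $\mu_A=\prod_{a\in A}\mu_a$.

### A. Lee–Yang property

**Lemma 1.** *For any finite set of points, $Q(y)=\mathbb E\prod_a(1+iy_a\mu_a)$ is a real polynomial. It does not vanish when all $\operatorname{Im}y_a>0$.*

A Lee–Yang theorem for the Hubbard model in a staggered field is proven in Ref. [16]. We need time-dependent fields, so we include a proof. It uses an indefinite form as in Ref. [17].

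*Proof.* Odd moments vanish by the symmetry $n\to1-n$, so $Q$ is real.

Take a finite chain and a Trotter decomposition with step $\delta\tau$ whose slices contain the given times. First let $U=0$ and consider one species. Let $k$ be its hopping matrix and $\Gamma$ the diagonal sign matrix defined by $\mu_x=\Gamma_{xx}(2n_x-1)$. Up to a nonzero factor, $\mathbb E\,e^{\sum z_a\mu_a}$ equals $\det(1+W)$, where

$$
W=\prod_je^{-\delta\tau k}e^{2\Gamma z_j}
$$

and $z_j$ is the diagonal matrix of fields on slice $j$. Since $\Gamma k=-k\Gamma$, the factor $e^{-\delta\tau k}$ preserves the form $v^\dagger\Gamma v$. If all $\operatorname{Re}z_a>0$, the factor $e^{2\Gamma z_j}$ strictly increases it for $v\neq0$. Thus $Wv=-v$ is impossible and the determinant is nonzero.

The interaction multiplies the weights by the factors $e^{\delta\tau U\mu_\uparrow\mu_\downarrow/4}$. Multiplying a measure by such ferromagnetic pair factors preserves the absence of zeros for $\operatorname{Re}z_a>0$ [18, Theorem 3.2].

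Now send the unused fields to zero and substitute $iy_a=\tanh z_a$. By Hurwitz's theorem, $Q\ne0$ when all $\operatorname{Im}y_a<0$. The values $iy_a=1$ are covered by $z_a\to\infty$, because the configuration $\mu\equiv1$ has positive weight. Since $Q(0)=1$, Hurwitz's theorem also carries the property through the Trotter and thermodynamic limits. Complex conjugation completes the proof. ∎

### B. Covariance inequality

The next lemma is an analogue of the domination by the two-point function known for FKG systems [19]. Other correlation inequalities for the Hubbard model are derived from zero-freeness in Ref. [12].

**Lemma 2.** *All $G_{ab}=\mathbb E\mu_a\mu_b$ are nonnegative. For disjoint sets $A,B$ with $m$ points in total,*

$$
|\operatorname{Cov}(\mu_A,\mu_B)|\le c_m\sum_{a\in A,\,b\in B}G_{ab},
$$

*where $c_m$ depends only on $m$.*

*Proof.* Let $\delta=1/(6m)$ and

$$
q(u,v)=\mathbb E\prod_{a\in A}(1+i\delta u\mu_a)\prod_{b\in B}(1+i\delta v\mu_b).
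$$

For $|u|,|v|\le2$ we have $|q-1|\le(1+2\delta)^m-1<1/2$.

Fix a real $u$ with $|u|\le1$. By Lemma 1 and Hurwitz's theorem, $q(u,\cdot)$ has only real zeros $v_j$, and they satisfy $|v_j|>2$. For $\operatorname{Im}v>0$, the zeros of $q(\cdot,v)$ lie in the closed lower half-plane. Hence the real rational function $v\mapsto-\partial_uq/q$ has nonnegative imaginary part in the upper half-plane. It must then have the form

$$
-\frac{\partial_uq}{q}=r_0+r_\infty v+\sum_j\frac{r_j}{v_j-v},\qquad r_\infty,r_j\ge0 .
$$

Its derivative is

$$
D(u,v)=-\partial_u\partial_v\ln q=r_\infty+\sum_j\frac{r_j}{(v_j-v)^2}.
$$

For real $|v|\le1$ this gives $0\le D(u,v)\le4D(u,0)$. Exchanging the roles of $u$ and $v$ gives $D(u,0)\le4D(0,0)$. Moreover $D(0,0)=\delta^2\sum G_{ab}$, and taking single points shows that $G_{ab}\ge0$.

Integrating $D$ over the unit square, and using $1/2<q<3/2$, we find

$$
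|q(1,1)-q(1,0)q(0,1)|\le36\,\delta^2\sum G_{ab}.
$$

The same bound, with the same $\delta$, holds for all subsets of $A$ and $B$. The lemma follows from

$$
\mu_A=(i\delta)^{-|A|}\sum_{A'\subset A}(-1)^{|A\setminus A'|}\prod_{a\in A'}(1+i\delta\mu_a).\qquad∎
$$

### C. Proof of Eq. (3)

Write $\lambda_s=e^{-1/\xi}$. Since $2(-1)^xS^z_x=(\mu_{x\uparrow}+\mu_{x\downarrow})/2$, Lemma 2 gives, at equal times,

$$
(-1)^dC(d)=\tfrac12\,\mathbb E\,\mu_{0\uparrow}(\mu_{d\uparrow}+\mu_{d\downarrow})\ \ge\ \tfrac12\,|\mathbb E\,\eta_0\eta_d| .
$$

By Eq. (S1) at odd $d$, the spectral measure of the function $f$ belonging to $\eta_{x\alpha}(\tau)$ is supported in $[-\lambda_s,\lambda_s]$. This holds for every $\alpha$ and $\tau$, by symmetry. Using Eq. (S1) again, $G_{ab}\le\lambda_s^{d-1}$ for any two points at spatial distance $d\ge1$.

By compactness, $P$ has a real normalized mean-zero eigenfunction $\psi$ with eigenvalue $\pm\lambda$. The history $\gamma_0$ is almost surely determined by the paths of sites $0$ and $1$: its hops are the jumps of site $0$ not shared with site $1$. Polynomials in the $\mu_a$ on these two sites are dense among the square-integrable functions of their paths. So there is a set $A$ on these sites with $\mathbb E[\mu_A\psi(\gamma_0)]\ne0$.

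Put $u=\mathbb E[\mu_A\mid\gamma_0]-\mathbb E\mu_A$, so that $\langle u,\psi\rangle\ne0$. Let $A'$ be the mirror image of $A$ under $x\to-1-x$, and $A_d$ its translate by an even distance $d$. The reflection of Sec. I B maps $\mu_A$ to $\mu_{A'}$ and fixes $\gamma_0$. Therefore

$$
\langle u,\psi\rangle^2\lambda^d\le\langle u,P^du\rangle=\operatorname{Cov}(\mu_{A'},\mu_{A_d})\le\mathrm{const}\cdot\lambda_s^d ,
$$

where the last step is Lemma 2. Letting $d\to\infty$ gives $\lambda\le\lambda_s$, and hence $\lambda=e^{-1/\xi}$.

Equation (3) now follows from Eq. (S3) and

$$
1-\lambda\ge1/(\xi+1).
\tag{S4}
$$

The spectrum of $P$ is discrete away from zero. The spectral measure that represents $C(d)$ in Eq. (S1) therefore has an atom at $\lambda$ or $-\lambda$. This gives $|C(d)|\ge Ae^{-d/\xi}$ for odd $d$.

## IV. Temperature dependence

### A. Upper bound on the fluctuations

We prove that, for $T\le J/2$ and $k=\lceil\log_2(J/T)\rceil$,

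$$
w\le66\,k^2\,T/J .
\tag{S5}
$$

With Eq. (3) and $33\pi^2<326$, this is the lower bound in Eq. (5). The argument is a form of Gaussian domination [20]. The Hubbard model has no explicit exchange term, so we let pairs of hops play its role.

*Reduction to one bond.* A bar denotes the average over $\tau$. The sum $\sum_{x=1}^\ell(\bar\eta_x-\eta_x(0))$ telescopes to the difference of $2\bar h_\uparrow$ on the two end bonds, so it is bounded in $L^2$. Thus Eq. (S2) with $F=\bar\eta$ also equals $w$. Using $(1-P)^{-1}\ge1/2$ and Eq. (S1) at $d=1$, we get

$$
w\le V:=\mathbb E\,\bar\eta_0^2+\mathbb E\,\bar\eta_0\bar\eta_{-1}.
$$

It suffices to bound $V$ on the open chain with sites $-L,\dots,L-1$, uniformly in $L$.

*A commutator inequality.* Set $\varepsilon=1/(2U+16t)$. Then

$$
\varepsilon t\le\tfrac1{16},\qquad \frac1{\varepsilon t^2}=\frac8J,\qquad \frac\varepsilon\beta\le\frac{T}{32J}.
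$$

Let $\varphi$ be the polynomial of degree below $k$ such that $\int_0^\varepsilon\varphi(u)p(u)\,du=p(0)$ for all polynomials $p$ of degree below $k$. Expanding in Legendre polynomials gives $\|\varphi\|_2^2=\sum_{j<k}(2j+1)/\varepsilon=k^2/\varepsilon$. Hence $\|\varphi\|_1\le k$.

Let $\Psi(\gamma)\propto K^L(\gamma,\emptyset)$ be the weight of either half of the chain given the central history, normalized in $L^2(d\gamma)$. Extended by zero to unbalanced histories, it is a vector in the bosonic Fock space of hops. Let $(a_\pm(\tau)\Psi)(\gamma)$ be the value of $\Psi$ on $\gamma$ with an added $\uparrow$ hop at time $\tau$, to the right ($+$) or to the left ($-$). These are annihilation operators with $[a_\pm(\tau),a_\pm^\dagger(\tau')]=\delta(\tau-\tau')/t$. Define

$$
X=\frac1\beta\int_0^\beta d\tau\int_0^\varepsilon du\,\varphi(u)\,a_+(\tau)\,a_-(\tau+u).
$$

The kernel of $X$ has squared Hilbert–Schmidt norm $k^2/\varepsilon\beta$ and operator norm at most $k/\beta$. Therefore

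$$
[X,X^\dagger]\le\frac1{t^2}\Big(\frac{k^2}{\varepsilon\beta}+\frac{k^2}{\beta^2}\,\mathcal N\Big),
$$

where $\mathcal N$ counts the $\uparrow$ hops. Its mean is $\beta t\langle b^\dagger_{-1\uparrow}b_{0\uparrow}+\mathrm{h.c.}\rangle\le\beta t$. From $\|(X-X^\dagger)\Psi\|^2\ge0$ we conclude that

$$
\langle\Psi,X^2\Psi\rangle-\|X\Psi\|^2\le\tfrac12\langle\Psi,[X,X^\dagger]\Psi\rangle\le\tfrac{17}4\,k^2\,T/J .
\tag{S6}
$$

*Comparison with the density.* Write $b=b_\uparrow$ and $b(\tau)=e^{\tau H}be^{-\tau H}$. For the right half of the chain, an added pair of hops is the insertion $b_0(\tau+u)b_0^\dagger(\tau)$. For the left half it is $b^\dagger_{-1}(\tau+u)b_{-1}(\tau)$. So $\langle\Psi,X^2\Psi\rangle$ is the time-ordered thermal average of two pairs of the first kind, and $\|X\Psi\|^2$ is that of one pair of each kind. Both are integrated over $\tau,u,\tau',u'$ with weight $\varphi(u)\varphi(u')/\beta^2$. By Hölder's inequality, a time-ordered thermal average is bounded by the product of the operator norms.

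The Hamiltonian is a sum of bond terms of norm at most $2t+U/4=1/(8\varepsilon)$. The $m$-fold commutator of $H$ with $b_0$ contains at most $(m+1)!$ nonzero terms. For $u\le\varepsilon$, the $m$th Taylor term of $b_0(u)$ thus has norm at most $(m+1)4^{-m}\le2^{-m}$. Since $\varphi$ annihilates the terms with $1\le m<k$,

$$
\Big\|\int_0^\varepsilon\varphi(u)\,b_0(u)b_0^\dagger\,du-(1-n_{0\uparrow})\Big\|\le r:=k\,2^{1-k}\le1 .
$$

Likewise, the integrated pair of the second kind is within $r$ of $n_{-1,\uparrow}$.

If $\tau$ and $\tau'$ are more than $\varepsilon$ apart on the circle, the two pairs do not interleave. Replacing them by these occupation operators then costs at most $2r+r^2\le3r$. The remaining times form a fraction $2\varepsilon/\beta$, on which the error is at most $k^2+1$. Each term on the left of Eq. (S6) therefore changes by at most $3r+k^2T/8J$.

After the replacement, that side equals

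$$
\mathbb E(1-\bar n_{0\uparrow})^2-\mathbb E(1-\bar n_{0\uparrow})\bar n_{-1,\uparrow}=V/4 .
$$

Hence $V\le18k^2T/J+48k\,2^{-k}$. Since $2^{-k}\le T/J$, Eq. (S5) follows.

### B. Kinetic energy

Let $\kappa=t\langle b^\dagger_{0\uparrow}b_{1\uparrow}+\mathrm{h.c.}\rangle\in[0,t]$, and let $p$ be the probability that a site is not singly occupied. A hop has no matrix element between two states in which both sites are singly occupied. The Cauchy–Schwarz inequality therefore gives $\kappa\le2t\sqrt{2p}$.

The free energy per site is $-2\kappa+U(p/2-1/4)-Ts$. It cannot exceed the energy $-U/4$ of a Néel product state, so $Up\le4\kappa+2Ts$. Combining these bounds with $\kappa\le t$ yields

$$
(U+8t)\kappa^2\le40t^2\kappa+16t^2Ts,\qquad\text{that is,}\qquad\kappa^2\le10J\kappa+4JTs .
$$

Thus $\kappa\le10J+2\sqrt{JTs}\le11J+Ts$. As $s\le\ln4$,

$$
\beta\kappa\le11\beta J+2 .
\tag{S7}
$$

### C. Upper bound on the correlation length

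We follow Ref. [9], with Eq. (S7) in place of an operator norm. By spin rotation symmetry, $C(d)=2\langle S_0^+S_d^-\rangle$. Conjugate inside the trace by $\exp\sum_x\theta_xn_{x\uparrow}$, where $\theta_x$ rises with slope $q$ from $x=0$ to $x=d$ and is constant elsewhere. The observable acquires the factor $e^{-qd}$. In the Hermitian part of the new Hamiltonian, the $\uparrow$ hopping on $d$ bonds is $t\cosh q$.

For any matrix $O$, $\|e^O\|_1\le\operatorname{Tr}e^{(O+O^\dagger)/2}$ [21, Theorem IX.3.1]. Raising the $\downarrow$ hopping as well only increases the partition function, because all path weights are positive. Hence

$$
|C(d)|\le2e^{-qd}\,Z_q/Z ,
$$

where $Z_q$ has hopping $t\cosh q$ on those $d$ bonds.

Cutting out the segment changes $\ln Z_q$ and $\ln Z$ by amounts bounded independently of $d$. The derivative of $\ln Z$ per site with respect to $\ln t$ is $2\beta\kappa$. For $q\le1/4$, Eq. (S7) then gives

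$$
\ln(Z_q/Z)\le d\,q^2(12\beta J+2)+o(d).
$$

Choosing $q=1/(24\beta J+4)$ proves $\xi\le48\beta J+8$ at every temperature.

## V. Entropy estimates

We show that, at every temperature,

$$
s\ \ge\ \frac{1}{72000\,(1+\beta J)} .
\tag{S8}
$$

A small entropy then forces $\beta J\ge1/(72000s)-1$. Since $z/\ln^2z$ increases for $z>e^2$, the lower bound in Eq. (5) implies Eq. (6).

The idea is that a local twist has almost zero mean but is almost conserved in imaginary time. Each block of the chain therefore stores a fixed amount of information. Take blocks of length $\ell=\lceil3600\beta J+675\rceil$. By Eqs. (S4) and (S7) and Sec. IV C,

$$
\ell(1-\lambda)\ge75,\qquad \ell\ge100\beta\kappa .
$$

### A. The local twist

Let $\Theta=\exp\big[i\pi\sum_{x=1}^\ell(x/\ell)\eta_x\big]$ be the local twist operator [10]. Translation by one site turns it into $-\Theta e^{-i\pi m}$, with $m=\ell^{-1}\sum_{x=1}^\ell\eta_x$. Translation invariance gives $2|\mathbb E\Theta|\le\pi\sqrt{\mathbb Em^2}$. By Eq. (S1), $\mathbb Em^2\le3/[\ell(1-\lambda)]$, so

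$$
|\mathbb E\Theta|^2\le0.1 .
\tag{S9}
$$

In a finite chain, $\langle\Theta^\dagger(\tau)\Theta\rangle$ is a positive combination of exponentials in $\tau$, and so it is convex. It starts at $1$ with slope $-\langle\Theta^\dagger H\Theta-H\rangle$. The mean current vanishes because the state is real. In the thermodynamic limit the slope is therefore $-\ell\kappa\,[1-\cos(2\pi/\ell)]\ge-2\pi^2\kappa/\ell$, and

$$
\mathbb E\,\Theta^*(\beta/2)\,\Theta(0)\ge1-\pi^2\beta\kappa/\ell\ge0.9 .
\tag{S10}
$$

### B. Mutual information

Consider an open chain of $n$ blocks in its thermal state $\rho$. Measure all occupations on both sides of the purification $\rho^{1/2}$. The outcomes $Y,Y'$ have the law $|\langle Y|\rho^{1/2}|Y'\rangle|^2$, which is the joint law of the configurations at times $0$ and $\beta/2$. By the Holevo bound [22], their mutual information $I$ is at most the entropy of $\rho$.

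Let $R_j=\operatorname{Re}\,\Theta_j(Y)\Theta_j^*(Y')$, where $\Theta_j$ is the twist on block $j$. The variational formula for relative entropy gives

$$
I\ge\tfrac1{10}\sum_j\mathbb E_{\rm joint}R_j-\ln\mathbb E_{\rm indep}\,e^{\sum_jR_j/10},
\tag{S11}
$$

where $Y$ and $Y'$ are independent in the second average. Boundary effects decay exponentially, so by Eq. (S10) the first term is at least $0.09\,n-O(1)$.

The second term is estimated as in Hoeffding bounds for Markov chains [23]. The open chain is the stationary process conditioned on an event whose probability stays bounded below as $n\to\infty$. At the cost of a constant factor, we may thus use two independent stationary processes. Their transition operator $P\otimes P$ has norm $\lambda$ on mean-zero functions.

Let $B$ be the transfer operator across one block, including the weight $e^{R/10}$. Since $|R|\le1$, it differs from $(P\otimes P)^\ell$ by at most $e^{0.1}-1<0.106$ in norm. By Eq. (S9),

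$$
\langle1,B1\rangle\le1+0.1\,|\mathbb E\Theta|^2+0.01\le1.02 .
$$

Split the space into constants and mean-zero functions, and use $\lambda^\ell\le e^{-75}$. Then

$$
\|B\|\le\left\|\begin{pmatrix}1.02&0.106\\0.106&0.11\end{pmatrix}\right\|<1.033<e^{0.04}.
$$

The logarithm in Eq. (S11) is therefore at most $0.04\,n+O(1)$, and $I\ge n/20-O(1)$. Dividing by $n\ell$ gives $s\ge1/(20\ell)$. Since $\ell\le3600(1+\beta J)$, this proves Eq. (S8).
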